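\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Surfaces with $p_g=q=1$ and $K^2=7$]{A short proof of the classification of surfaces with $p_g=q=1$, $K^2=7$ and non-birational bicanonical map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} L.~Zhang showed that the bicanonical map of a minimal surface of general type with $p_g=q=1$ and $K^2=7$ has degree at most $2$, and described the surfaces for which the degree is $2$. We give a shorter proof. One double cover excludes degree $4$, and a count of nodes replaces the general classification of bicanonical involutions.

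\section{Introduction}

By Reider's theorem \cite{Re}, the bicanonical map of a minimal surface of general type is a morphism when $K^2\geq 5$, and when $K^2\geq 10$ it is birational unless the surface has a genus $2$ fibration. For smaller $K^2$ there are further exceptions. If $p_g=q=0$ and $K^2=7$ or $8$, the degree is at most $2$ by Mendes Lopes and Pardini \cite{MP1}, who studied the degree $2$ case in \cite{MP2}.

For $p_g=q=1$, the case $K^2=8$ was settled by Polizzi \cite{Po} and Borrelli \cite{Bo2}. The case $K^2=7$ is the following theorem of Zhang \cite{Zh}, of which we give a new proof.

\begin{Theorem}\label{main}
Let $S$ be a smooth minimal surface of general type with $p_g=q=1$ and $K_S^2=7$. Suppose that its bicanonical map $\phi:S\to\PP^7$ is not birational. Then $\phi$ has degree $2$, and $S$ is the smooth minimal model of the double cover of a surface $Y$ branched along a reduced curve $B$, where $(Y,B)$ is of one of two types.
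\begin{enumerate}
\item[(I)] $Y$ is a Kummer surface with its $16$ disjoint $(-2)$-curves $C_i$, and $B=D+\sum C_i$. The curve $D$ is disjoint from the $C_i$, its only singularity is a $[3,3]$-point, and $D\equiv 2H$, where
\begin{enumerate}
\item[(i)] either $Y$ is the minimal resolution of a quartic in $\PP^3$ with $16$ nodes, and $H$ is the pull-back of a plane section;
\item[(ii)] or $Y$ is the minimal resolution of the double cover of $\PP^1\times\PP^1$ branched along four fibers of each ruling, and $H$ is the pull-back of $\OO(1,1)$.
\end{enumerate}
\item[(II)] $Y=\PP^2$ and $B=G+L_1+\dots+L_5$, where $\deg G=15$ and the $L_i$ are distinct lines through a point $\gamma$. The essential singularities of $B$ are a point of multiplicity $12$ at $\gamma$, a $[5,5]$-point $p_i$ on each $L_i$, and a $[3,3]$-point $q$. Exactly one conic passes through $p_1,\dots,p_5,q$.
\end{enumerate}
Conversely, every pair $(Y,B)$ of type (I) or (II) gives a minimal surface of general type with $p_g=q=1$, $K^2=7$ and bicanonical map of degree $2$.
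\end{Theorem}

\begin{Remark}\label{near}
Rito constructed examples of type (I) in \cite{Ri3} and of type (II) in \cite{Ri2}. As in \cite{Bo1}, the point $q$ in (II) is allowed to be infinitely near to one of the other points. This is necessary: it is infinitely near to $p_1$ in the example of \cite{Ri2}.
\end{Remark}

Section \ref{tools} collects standard facts. Section \ref{degree} bounds the degree of $\phi$. Section \ref{two} treats degree $2$ and proves the converse.

To exclude degree $4$, Zhang determines the pull-back of a line on the bicanonical image, lists the possible canonical curves, and eliminates three configurations in turn. This uses Xiao's results on genus $2$ fibrations, Fujita's semipositivity, the numerical inequalities for fibrations and two arguments from \cite{Bo2}. We need none of these steps or results. We keep the double cover attached to the line, which comes from \cite{MP1}, and two ideas from \cite[Lemmas 2.4 and 2.7]{Zh}: splitting a direct image into eigenbundles, and intersecting the ramification divisor with a negative curve. The new point is to use both conic pencils of the image at once. The double cover is trivial on the general member of each, so $\phi$ factors through an explicit double cover of its image, and that is easily ruled out.

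In degree $2$, Zhang quotes the classifications of bicanonical involutions by Borrelli \cite{Bo1} and Rito \cite{Ri1}, which build on \cite{Xi}. We instead run the minimal model program on the nodal quotient, and one numerical identity settles all ruled quotients. That many nodes force a conic bundle was observed in \cite{DMP}; compare \cite{MP2} for $p_g=0$. In the K3 case, the use of $h^{1,1}$ and of Nikulin's theorem follows \cite{Zh}.

\medskip
\textbf{Notations and conventions.} Varieties are complex and projective, and $\equiv$ is linear equivalence. A \emph{nodal curve} is a smooth rational $(-2)$-curve. An $[n,n]$-point of a curve is an $n$-fold point $p$ with an $n$-fold point $p'$ in its first neighborhood. Double points, and triple points that are not $[3,3]$-points, are \emph{negligible}; other singularities are \emph{essential}. On blowing up an $m$-fold point of a branch curve, we replace the curve by its total transform minus $2\lfloor m/2\rfloor$ times the exceptional curve. Iterating gives the canonical resolution, in which negligible singularities produce only negligible ones \cite[II.8, III.7]{BHPV}. Lists of essential singularities include infinitely near ones: once the listed points are blown up, twice for an $[n,n]$-point, only negligible singularities remain. We write $\E_p$ for the total transform of the exceptional curve over $p$. If $l$ is the class of a line, the conics through $p_1,\dots,p_5,q$ are the members of $|2l-\sum\E_{p_i}-\E_q|$.

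\section{Basic tools}\label{tools}

\subsection{Vanishing and double cover formulas}
For a nef and big $\mathbb{Q}$-divisor $M$ on a smooth surface, the Kawamata--Viehweg theorem holds with no normal crossing hypothesis \cite[Theorem 5.1]{Sa}:
\begin{equation}\label{KV}
H^i(K+\lceil M\rceil)=0\qquad (i>0).
\end{equation}

Let $W$ be a smooth surface and let $\tilde B=\tilde D+C_1+\dots+C_t\equiv 2L$ be a smooth divisor, where the $C_i$ are nodal curves. Let $V\to W$ be the corresponding double cover. Contracting the $(-1)$-curves over the $C_i$ gives a smooth surface $S$ with an involution $\sigma$. Every involution arises in this way, with $W$ the minimal resolution of $S/\sigma$. Put $N=2K_W+\tilde D$. Then $N$ and $2K_S$ have the same pull-back to $V$, and
\begin{equation}\label{parity}
NC_i=0,\qquad N+\textstyle\sum C_i\equiv 2(K_W+L).
\end{equation}
The following formulas are well known; see \cite{Bo1,Ri1}.

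\begin{Lemma}\label{formulas}
Suppose that $N$ is nef and $N^2=14$, or equivalently that $S$ is minimal of general type with $K_S^2=7$. Let $h^-$ be the dimension of the anti-invariant part of $H^0(2K_S)$. Then
\begin{align*}
\chi(\OO_S)&=2\chi(\OO_W)+\tfrac14(7-t-NK_W),\\
h^-&=\chi(\OO_W)+\tfrac14(7-t+NK_W),\\
p_g(S)&=p_g(W)+h^0(K_W+L-\textstyle\sum C_i).
\end{align*}
\end{Lemma}
\begin{proof}
Put $M=K_W+L$. The eigenspace decompositions give $\chi(\OO_S)=\chi(\OO_W)+\chi(M)$, $h^-=h^0(K_W+M)$ and $p_g(S)=p_g(W)+h^0(M)$. Since $M-\frac12\sum C_i$ is nef and big, $h^-=\chi(K_W+M)$ by \eqref{KV}. By \eqref{parity}, $2M^2=7-t$ and $2MK_W=NK_W$, so Riemann--Roch gives the first two formulas. The third holds because $MC_i=-1$.
\end{proof}

\subsection{Surfaces with nodes}
Let $T$ be a surface whose only singularities are nodes, and let $C_i$ be the corresponding nodal curves on its minimal resolution. Call an irreducible curve $\Gamma\subset T$ \emph{extremal} if $K_T\Gamma<0$ and $\Gamma^2<0$. Its strict transform $E$ is then a $(-1)$-curve, and $\Gamma^2=-1+\frac12\sum(EC_i)^2$ shows that $E\cdot\sum C_i\leq1$. So $\Gamma$ contracts to a smooth point: one contracts $E$, and then the curve $C_i$ meeting $E$ if there is one.

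\begin{Lemma}\label{mmp}
If $T$ has $k$ nodes and no extremal curve, then one of the following holds:
\begin{enumerate}
\item[(a)] $K_T$ is nef and $k\leq 8\chi(\OO_T)$;
\item[(b)] $-K_T$ is ample, $T$ has Picard number $1$, and $k\leq 6$;
\item[(c)] $T$ is fibered over a curve, with general fiber $\PP^1$ and all fibers irreducible.
\end{enumerate}
For any fibration as in (c), each singular fiber on the minimal resolution has the form $C_i+2E+C_j$ with $E$ a $(-1)$-curve.
\end{Lemma}
\begin{proof}
Apart from the bounds on $k$, the three cases are given by the cone theorem \cite[Theorem 3.7]{KM}. By \cite[Proposition 2.1.1]{Mi}, a smooth surface with $K$ nef has at most $8\chi-\frac89K^2$ disjoint nodal curves. This gives the bound in (a).

In (b) we have $K_T^2=9-k$. If $k\geq7$, then $T$ is a double cover of the plane branched along a reduced quartic, or of a quadric cone branched at the vertex and along a reduced cubic section missing it \cite[Chapter 8]{Do}. These curves have arithmetic genus $3$ and $4$, and at most $4$ and $3$ components respectively. So they have at most $6$ nodes, a contradiction.

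Finally let $F=aE+\sum a_iC_i$ be a singular fiber in (c). From $KF=-2$ we see that $E$ is a $(-1)$-curve and $a=2$. Then $FC_i=FE=0$ gives $a_i=EC_i$ and $\sum a_i^2=2$.
\end{proof}

\section{The degree of the bicanonical map}\label{degree}

Let $S$ be a minimal surface of general type with $p_g=q=1$ and $K^2=7$, where $K=K_S$. The morphism $\phi$ factors through a finite morphism $\bar\phi$ from the canonical model $\bar S$ onto a nondegenerate surface $\Sigma\subset\PP^7$. Its degree $d$ satisfies $d\cdot\deg\Sigma=28$, and $\deg\Sigma\geq 6$, so $d\in\{1,2,4\}$. Throughout this section we suppose that $d=4$ and seek a contradiction.

\subsection{The bicanonical image}

\begin{Proposition}\label{image}
$\Sigma$ is the blow-up of $\PP^1\times\PP^1$ at a point, embedded by $|-K_\Sigma|$.
\end{Proposition}
\begin{proof}
The surface $\Sigma$ has degree $7$, and it is not a projection of a surface of degree $7$ spanning $\PP^8$, since $|2K|$ is complete. By \cite[Theorem 8]{Na}, it is a cone over a smooth elliptic curve, or the anticanonical image of the plane blown up at two points, possibly infinitely near.

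In the first case the map from $\bar S$ to the elliptic curve is a morphism, since $\bar S$ has only rational double points. All its fibers meet the finite preimage of the vertex, which is absurd.

In the second case $\Sigma$ is the blow-up of a normal quadric $Q\subset\PP^3$ at a smooth point $p$. Here $-K_\Sigma\equiv 2h-c$, where $h$ is the plane class and $c$ is the exceptional curve. Suppose that $Q$ is a cone, and let $f\subset\Sigma$ be a general line of $Q$, so that $2f\equiv h$. Then $2(K-\phi^*f)\equiv\phi^*(h-c)$ is nef and big, because $|h-c|$ gives the projection from $p$. Put $Z=\lfloor\phi^*f\rfloor$. The fractional part of $\phi^*f$ is contracted by $\phi$, so $KZ=4$, and $Z^2\leq2$ by the index theorem. By \eqref{KV},
\[
h^0(2K-Z)=\chi(2K-Z)=2+\tfrac12Z^2\leq 3 .
\]
But $f$ is a conic in $\PP^7$, so it lies in five independent hyperplanes. Hence $Q$ is smooth.
\end{proof}

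Let $x_1,x_2$ be coordinates on the factors of $Q=\PP^1\times\PP^1$, and let $f_i$ be the class of a fiber of $x_i:\Sigma\to\PP^1$. Thus $-K_\Sigma\equiv 2f_1+2f_2-c$.

\subsection{Intermediate double covers}

\begin{Lemma}\label{square}
Let $u_1\in\CC(x_1)^*$ and $u_2\in\CC(x_2)^*$. If $u_1u_2$ is a square in $\CC(S)$, then each $u_i$ is a square in $\CC(x_i)$.
\end{Lemma}
\begin{proof}
Otherwise $\bar\phi$ factors through the normal double cover $\Sigma'\to\Sigma$ obtained by adjoining $\sqrt{u_1u_2}$. On $Q$, the function $u_1u_2$ has odd order along $2a_1$ fibers of $x_1$ and $2a_2$ fibers of $x_2$, say. Let $\mu\in\{0,1,2\}$ be the number of these fibers through $p$, and put $\varepsilon=\lfloor\mu/2\rfloor$. The branch curve of $\Sigma'\to\Sigma$ is
\[
\Delta\equiv 2\delta,\qquad \delta=a_1f_1+a_2f_2-\varepsilon c .
\]
By the trace map, $\OO_\Sigma\oplus\OO_\Sigma(-\delta)$ is a direct summand of $\bar\phi_*\OO_{\bar S}$. Twist by $-K_\Sigma$. Since $2K_{\bar S}$ has no higher cohomology and all its sections come from $-K_\Sigma$, we get $\chi(-K_\Sigma-\delta)=0$. That is,
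\begin{equation}\label{aa}
(3-a_1)(3-a_2)=1-\varepsilon .
\end{equation}

If $\mu=0$, then $c$ splits on $\Sigma'$ into two disjoint $(-1)$-curves in the smooth locus. The pull-back $\Gamma$ to $S$ of either one has $\Gamma^2=-2$ and $K\Gamma=1$. This is impossible, since $\Gamma^2+K\Gamma$ is even.

If $\mu=1$, then \eqref{aa} gives $a_1,a_2\geq2$; if $\mu=2$, it gives $a_1=3$ or $a_2=3$. In both cases $\Delta$ contains a curve $e\equiv f_i-c$ with $\delta e\geq 2$. As $u_1u_2$ is a square on $\bar S$, the Weil divisors $\Delta'=\frac12\bar\phi^*\Delta$ and $E=\frac12\bar\phi^*e$ are integral. Since $K_{\bar S}$ is an ample Cartier divisor and $K_{\bar S}E=1$, the divisor $E$ is prime. Let $R\equiv 3K_{\bar S}$ be the ramification divisor of $\bar\phi$. The ramification indices over $\Delta$ are even, and the index along $E$ is $2$. So $R-\Delta'$ is effective and does not contain $E$. This gives the contradiction
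\[
0\leq (R-\Delta')E=3-2\delta e<0.\qedhere
\]
\end{proof}

\subsection{Proof of $d\neq4$}
Put $F_i=\phi^*f_i$, $H=F_1+F_2$ and $C=\phi^*c$. Then
\[
2K\equiv 2H-C,\qquad KF_i=4,\qquad KC=2,\qquad F_iC=0,\qquad H^2=HK=8 .
\]
Each component of a general fiber of $\alpha_i=x_i\circ\phi:S\to\PP^1$ has square $0$, hence positive even degree against $K$. So there are at most two components. If there were two, the Stein factorization would give a square root in $\CC(S)$ of a non-square of $\CC(x_i)$, contrary to Lemma \ref{square}. Thus $\alpha_i$ has connected fibers, of genus $3$.

Consider the double cover of $S$ defined by $2(H-K)\equiv C$, where $C$ need not be reduced. With $Z=\lfloor C/2\rfloor$, its normalization is the cover defined by $2(H-K-Z)\equiv C-2Z$. It is irreducible, for otherwise $K\equiv H-Z$ and $p_g(S)\geq h^0(H-C)\geq3$. Let $\tilde S$ be its minimal resolution and $\pi:\tilde S\to S$ the projection. We have $KZ\leq1$ and $HZ=0$, so $Z^2\leq0$ by the index theorem. Resolving a normal surface does not increase $\chi$, hence
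\begin{equation}\label{chi}
\chi(\OO_{\tilde S})-\chi(\OO_S)\leq\chi(H-Z)=1+\tfrac12(Z^2+KZ)<2 .
\end{equation}

We claim that, for $i=1,2$, the general fiber of $\beta_i=\alpha_i\circ\pi$ is disconnected. Otherwise it has genus $5$, being an \'etale double cover of a curve of genus $3$. Then
\[
\beta_{i*}\omega_{\tilde S}=\alpha_{i*}\omega_S\oplus\mathcal V,
\]
where the anti-invariant part $\mathcal V$ is a bundle of rank $2$. By relative duality, $R^1\beta_{i*}\omega_{\tilde S}$ and $R^1\alpha_{i*}\omega_S$ are both isomorphic to $\omega_{\PP^1}$. So $\chi(\mathcal V)<2$ by \eqref{chi}. On the other hand $K\equiv(H-K)+(H-C)$. Multiplying the tautological section of $\pi^*(H-K)$ by the sections of $f_1+f_2-c$ therefore gives three independent anti-invariant $2$-forms on $\tilde S$. Their restrictions to a general fiber span a space of dimension $2$, so they generate $\mathcal V$ generically. Hence $H^1(\PP^1,\mathcal V)=0$ and $\chi(\mathcal V)\geq3$. This contradiction proves the claim.

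The Stein factorization of $\beta_i$ now gives a non-square $u_i\in\CC(x_i)$ with $\sqrt{u_i}\in\CC(\tilde S)$. As $\alpha_i$ has connected fibers, $\sqrt{u_i}\notin\CC(S)$, so $\sqrt{u_i}$ is anti-invariant. Then $\sqrt{u_1}\sqrt{u_2}\in\CC(S)$, contrary to Lemma \ref{square}. Therefore $d\neq4$. \qed

\section{The case when $d=2$}\label{two}

\subsection{The quotient surface}\label{quotient}
Suppose that $d=2$, and let $\sigma$ be the induced involution, which is biregular because $S$ is minimal of general type. We use the notation of Section \ref{tools} and put $\chi=\chi(\OO_W)$. Since $p_g(W)$ and $q(W)$ are at most $1$, we have $0\leq\chi\leq2$. The involution acts on $H^0(2K_S)$ by a scalar and fixes the square of a $2$-form, so $h^-=0$. Lemma \ref{formulas} gives
\begin{equation}\label{t}
t=6\chi+5,\qquad NK_W=2\chi-2 .
\end{equation}

Let $S/\sigma\to T$ be a sequence of contractions of extremal curves, and let $\rho:W\to P$ be the induced map of minimal resolutions. Let $k$ be the number of nodes of $T$, and put $r=t-k$, $N_P=\rho_*N$ and $D=\rho_*\tilde D$. The $k$ nodal curves that survive on $P$ are disjoint from $D$. If $\E_1,\dots,\E_b$ are the total transforms of the exceptional curves of the blow-ups composing $\rho$, then
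\[
K_W=\rho^*K_P+\sum\E_j,\qquad N=\rho^*N_P-\sum m_j\E_j,\qquad m_j=N\E_j\geq0 .
\]
The $r$ contracted nodal curves have the form $\E_i-\E_j$, for $r$ disjoint pairs $\{i,j\}$, and the surviving ones are orthogonal to all the $\E_j$. So \eqref{parity} shows that
\begin{equation}\label{odd}
m_i=m_j\text{ is odd for each of the $r$ pairs, and all other $m_j$ are even.}
\end{equation}
Noether's formula gives $h^{1,1}(S)=5$, so $h^{1,1}(W)\leq h^{1,1}(V)=t+5$. Each extremal contraction lowers by one the difference between $h^{1,1}$ of the resolution and the number of nodes. Hence
\begin{equation}\label{steps}
r\leq\text{number of extremal contractions}\leq 5-(h^{1,1}(P)-k).
\end{equation}

Contract until no extremal curve is left, and apply Lemma \ref{mmp}. In case (b) we would have $t=11$ and $r\geq5$, while \eqref{steps} gives $r\leq4$. Cases (a) and (c) remain.

\subsection{Case I: $K_P$ is nef}\label{caseI}
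Here $k\leq8\chi<t$, so $r\geq1$. By \eqref{t} and \eqref{odd},
\[
2\geq 2\chi-2=N\cdot\rho^*K_P+\sum m_j\geq 2r\geq2 .
\]
Thus $\chi=2$, $r=1$, $k=16$ and $N\cdot\rho^*K_P=0$. By the index theorem $K_P$ is numerically trivial, so $P$ is a K3 surface. By \eqref{steps} there is only one extremal contraction, so $b=2$ and $m_1=m_2=1$. The smooth curve $\tilde D$ is disjoint from the nodal curve $\E_1-\E_2$, so it contains no $\rho$-exceptional curve, and $\tilde D\E_j=(N-2K_W)\E_j=3$. Hence the only singularity of $D$ is a $[3,3]$-point. Also $D^2=N_P^2=16$.

By Nikulin's theorem \cite{Ni}, a K3 surface with $16$ disjoint nodal curves is the minimal resolution of $A/\pm1$ for an abelian surface $A$, these curves being the exceptional ones. Their sum is therefore divisible by $2$. So is $\rho_*\tilde B$, hence $D\equiv2H$ with $H^2=4$ and $HC_i=0$. The bundle $H$ descends to $A/\pm1$. Its pull-back $\mathcal H$ to $A$ is ample, since $\mathcal H^2=8$ and $2\mathcal H$ is effective, and $-1$ acts trivially on the fibers of $\mathcal H$ over the $2$-torsion points. In Appell--Humbert terms, this says that the semicharacter of $\mathcal H$ is trivial. So its alternating form takes even values, and $\mathcal H=\OO_A(2\Theta)$ for a symmetric divisor $\Theta$ defining a principal polarization.

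If $\Theta$ is irreducible, then $|2\Theta|$ embeds $A/\pm1$ in $\PP^3$ as a quartic with $16$ nodes \cite[Theorem 4.8.1]{BL}. Otherwise $(A,\Theta)$ is a product of two elliptic curves \cite[Theorem 4.3.1]{BL}, and $|2\Theta|$ gives the product of their double covers of $\PP^1$. Then $A/\pm1\to\PP^1\times\PP^1$ is a double cover branched along four fibers of each ruling. In both cases $H$ is the pull-back of the plane class, since $\operatorname{Pic}P$ has no torsion. So $(P,\rho_*\tilde B)$ is of type (I).

\subsection{Case II: $P$ is ruled}\label{caseII}
Now $\chi\leq1$. Let $F$ be a general fiber of the ruling. By \eqref{parity}, $NF=2n$ for a positive integer $n$, so $(N+nK_W)F=0$.

Keeping the ruling, we may redo the contractions so that $m_j\leq n$ for all $j$. Indeed, at each stage the image of $N$ is nef, and any reducible fiber of the nodal surface has a component $\Gamma$ with $K\Gamma<0$ and $(N+nK)\Gamma\leq0$. To see this, take a component on which $N+nK$ is negative; if there is none, then $N+nK$ vanishes on all components, and we take one on which $K$ is negative. Such a $\Gamma$ is extremal, with $K\Gamma=-1$ and $N\Gamma\leq n$. We contract such curves until all fibers are irreducible.

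By Lemma \ref{mmp}, $P$ has $k/2$ singular fibers, $K_P^2=8\chi-k$ and $h^{1,1}(P)=k+2$. Since $t$ is odd, \eqref{steps} gives $r\in\{1,3\}$. The class $N_P+nK_P$ is orthogonal to $F$ and to the $k$ nodal curves, so it is numerically a multiple of $F$. Therefore
\[
(N+nK_W)^2=-\sum(n-m_j)^2 .
\]
Expanding, and using \eqref{t} and $K_W^2=8\chi-k-b=2\chi-5+r-b$, we obtain
\begin{equation}\label{identity}
14=4n(1-\chi)+n^2(5-r-2\chi)+\sum m_j(2n-m_j).
\end{equation}
All terms on the right are non-negative. If $n=1$, the last sum is $2r$ by \eqref{odd}, and the right side is $9-6\chi+r<14$. So $n\geq2$, and the last sum is at least $2r(2n-1)\geq6r$. This forces $r=1$, and then the middle term is at least $8$. Equality must hold throughout:
\[
\chi=1,\qquad n=2,\qquad k=10,
\]
with $m_j=1$ for the single pair and $m_j=0$ otherwise. Thus $P$ is rational with five singular fibers, and $K_P^2=-2$. Since $N_PK_P=NK_W-\sum m_j=-2$, we find
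\begin{equation}\label{D}
N_P\equiv3F-2K_P,\qquad D\equiv 3F-4K_P .
\end{equation}

Write the contracted nodal curve as $\E_q-\E_{q'}$. The number $\tilde B\E_j=(N-2K_W+\sum C_i)\E_j$ is $4$ for $\E_{q'}$ and $2$ for all other $\E_j$. So every center of $\rho$ other than $q'$ is a double or triple point of the branch curve. As $\E_q-\E_{q'}$ lies in $\tilde B$, the point $q$ is triple, and it is a $[3,3]$-point. Every essential singularity leads to a center of multiplicity at least $4$, so $q$ is the only essential singularity of $\rho_*\tilde B$.

It remains to map $P$ to the plane. A section $\Gamma$ of the ruling meets one nodal curve in each singular fiber. Hence it is not contained in $D$, and $0\leq D\Gamma=11+4\Gamma^2$ gives $\Gamma^2\geq-2$. Contracting the fiber components disjoint from $\Gamma$ gives a Hirzebruch surface with five points $p_i\notin\Gamma$ in distinct fibers. We recover $P$ by blowing up each $p_i$ and then the direction $p_i'$ of the fiber at $p_i$.

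We can choose $\Gamma$ with $\Gamma^2=-1$. Indeed, $P$ has a section of negative square; suppose that its square is $-2$. On the resulting $\mathbb{F}_2$, the sections disjoint from it have square $2$, and exactly one passes through any three of the $p_i$. None contains all five, since it would have square $-3$ on $P$. So at most one contains four, and some section contains exactly three. Its square on $P$ is $-1$.

With this choice the Hirzebruch surface is $\mathbb{F}_1$, and we contract $\Gamma$ to a point $\gamma\in\PP^2$. The five singular fibers become lines $L_i$ through $\gamma$. By \eqref{D}, the image $G$ of $D$ has degree $D(\Gamma+F)=15$, multiplicity $D\Gamma=7$ at $\gamma$, and multiplicity $4$ at each $p_i$ and $p_i'$. So $B=G+\sum L_i$ has the singularities listed in (II). On $W$ we have
\begin{align*}
N&\equiv 9l-5\E_\gamma-2\textstyle\sum(\E_{p_i}+\E_{p_i'})-\E_q-\E_{q'},\\
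\textstyle\sum C_i&\equiv 5l-5\E_\gamma-2\textstyle\sum\E_{p_i'}+\E_q-\E_{q'} .
\end{align*}
Half their difference is $K_W+L-\sum C_i$, so Lemma \ref{formulas} gives
\begin{equation}\label{conic}
p_g(S)=h^0(2l-\textstyle\sum\E_{p_i}-\E_q).
\end{equation}
Thus exactly one conic passes through $p_1,\dots,p_5,q$, and $(\PP^2,B)$ is of type (II).

\subsection{The converse}
Let $(Y,B)$ be of type (I) or (II). In type (I) put $P=Y$, and call the $[3,3]$-point $q$. In type (II) let $P$ be the blow-up of $\gamma$ and of all $p_i,p_i'$, and let $D\equiv3F-4K_P$ be the strict transform of $G$, where $F=l-\E_\gamma$. Put $\chi=\chi(\OO_P)$ and $N_P=2K_P+D$. In both types the branch curve on $P$ is the disjoint union of $D$ and $6\chi+4$ nodal curves, and
\[
N_P^2=16,\qquad N_PK_P=2\chi-4,\qquad 4K_P+D\ \text{ is nef},
\]
the last class being $2H$ or $3F$.

After $q$ and $q'$ are blown up, only negligible singularities remain. In type (II) this is part of the hypothesis. In type (I), $D$ has arithmetic genus $9$ and no rational component, as such a component would lift to the abelian surface. So the singularity has delta invariant at most $8$, and only double points can remain.

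Let $\rho:W\to P$ be the sequence of blow-ups in the canonical resolution. The branch curve on $W$ is $\tilde D+\sum C_i$, where the $t=6\chi+5$ nodal curves $C_i$ now include $\E_q-\E_{q'}$. We have
\[
N=\rho^*N_P-\E_q-\E_{q'},\qquad N^2=14,\qquad NK_W=2\chi-2 .
\]

We claim that $N$ is nef. Suppose that $N\Gamma<0$ for an irreducible curve $\Gamma$; then $\Gamma$ is not $\rho$-exceptional. The class $2N-\tilde D=4K_W+\tilde D$ is the sum of $\rho^*(4K_P+D)$ and an effective $\rho$-exceptional divisor, so $\tilde D\Gamma\leq2N\Gamma<0$. Thus $\Gamma$ is a component of the smooth curve $\tilde D$. It misses the $C_i$, so $N\Gamma$ is even by \eqref{parity}. Then
\[
2g(\Gamma)-2=(K_W+\tilde D)\Gamma=\tfrac12(N+\tilde D)\Gamma\leq\tfrac32N\Gamma\leq-3,
\]
which is absurd.

By Lemma \ref{formulas}, the resulting surface $S$ is minimal of general type, with $K_S^2=7$, $\chi(\OO_S)=1$ and $h^-=0$. In type (II), $p_g(S)=1$ by \eqref{conic}. In type (I), let $L_0$ be half the sum of the $16$ nodal curves of $P$, so that $K_W+L-\sum C_i\equiv\rho^*(H-L_0)-\E_q$. The double cover of $P$ defined by $L_0$ is a blow-up of the abelian surface $A$, and $H$ induces an ample bundle $\mathcal H$ on $A$ with $\mathcal H^2=8$. Hence
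\[
h^0(H)+h^0(H-L_0)=h^0(A,\mathcal H)=4 .
\]
As $h^0(H)\geq4$, we get $h^0(H-L_0)=0$, and $p_g(S)=p_g(W)=1$.

So $p_g(S)=q(S)=1$ in both types. Since $h^-=0$, the bicanonical map factors through the involution, and its degree is $2$ by Section \ref{degree}. This completes the proof of Theorem \ref{main}. \qed

\end{document}
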